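\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{\textbf{Remark}}

\newcommand{\ra}{\rightarrow}
\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Mod}{\opname{Mod}}
\newcommand{\Red}{\opname{Red}}
\newcommand{\colim}{\opname{colim}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\cz}{{\mathcal Z}}

\begin{document}
\title[TTF triples and cosilting objects]{Definability of TTF triples and pure-injectivity of cosilting objects}
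\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recollements of a compactly generated triangulated category are parametrized by idempotent ideals of compact objects. For categories with an enhancement, we extend this to every TTF triple whose first half is a t-structure. The main step is that every precovering class closed under products, extensions and negative shifts is definable. Hence a t-structure with a right adjacent co-t-structure always has a Grothendieck heart. We deduce that a cosilting object, bounded or not, is pure-injective if and only if its t-structure is generated by a set. So all cosilting objects are pure-injective under Vop\v{e}nka's principle. With no set-theoretic assumption, this holds for spectra, for derived categories of countable rings and for left complete t-structures.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

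A \emph{TTF triple} on a triangulated category $\cd$ is a triple $(\cx,\cy,\cz)$ such that $(\cx,\cy)$ and $(\cy,\cz)$ are torsion pairs. The triples formed by triangulated subcategories correspond to recollements. For $\cd$ compactly generated, H.~Krause \cite{Krause2000, Krause2005} and P.~Nicol\'as and M.~Saor\'in \cite{NicolasSaorin} parametrized them by idempotent ideals of the category $\cd^c$ of compact objects. Both descriptions rest on the fact that $\cy$ is \emph{definable}: it consists of the objects on which a certain set of morphisms of $\cd^c$ acts as zero.

Tilting theory needs the larger class of \emph{cosuspended} triples, those in which $(\cx,\cy)$ is a t-structure. Then $(\cy,\cz)$ is a co-t-structure \cite{Pauksztello, Bondarko}, adjacent to it in the sense of M.~V.~Bondarko. Their theory has been developed under a purity hypothesis:
\begin{enumerate}[1)]
\item L.~Angeleri H\"ugel, F.~Marks and J.~Vit\'oria \cite{AMV} showed that the heart attached to a cosilting object is a Grothendieck category exactly when the object is pure-injective.
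\item R.~Laking \cite{Laking} related this condition to definability of the coaisle $\cy$.
\item A t-structure with definable coaisle extends to a TTF triple and is described by an ideal of $\cd^c$, by work of R.~Laking and J.~Vit\'oria \cite{LakingVitoria} and of M.~Saor\'in and J.~\v{S}\v{t}ov\'i\v{c}ek \cite[section 8]{SaorinStovicek}.
\end{enumerate}
This leaves two questions. Is the central class of every cosuspended TTF triple definable? Is every cosilting object pure-injective?

For a recollement, $\cy$ is closed under cones and coproducts, and so under all colimits. In the cosuspended case it is not closed under cones, and closure under coproducts does not suffice. For instance, the complexes of abelian groups with no negative cohomology and with reduced $H^0$ form a coaisle closed under products and coproducts. It contains $\mathbf{Z}$ but not $\mathbf{Q}$, so it is not definable.

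Pure-injectivity was proved for $1$-cotilting modules by S.~Bazzoni \cite{Bazzoni}, for $n$-cotilting modules by J.~\v{S}\v{t}ov\'i\v{c}ek \cite{Stovicek}, and for bounded cosilting complexes by F.~Marks and J.~Vit\'oria \cite{MarksVitoria}. These proofs depend on a finite bound for an injective dimension. To our knowledge, both questions have remained open in the absence of such a bound.

We answer the first question affirmatively for every compactly generated category with an enhancement. We answer the second for every t-structure generated by a set.

Our starting point is a counting argument of R.~H.~Hunter \cite{Hunter}. It was used in \cite{Bazzoni, BGS}, extended to uncountable chains in \cite{Stovicek}, and applied to precovers by J.~\v{S}aroch \cite{Saroch}. In its usual form it needs a certain pure submodule of a product to lie in the class under study, and the bound on the dimension is what provides this. We count instead the morphisms which pass through a pure-injective object, so that only the product itself has to lie in the class. We then iterate inside the class of pure subobjects of objects of $\cy$, which is closed under products for trivial reasons.

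\subsection{Contents}

Section \ref{prelim} fixes the setting and collects facts on purity and reduced products. Section \ref{precovering} contains the counting argument and the main result, Theorem \ref{definability}, which gives:

\medskip
\noindent\emph{A precovering class closed under products, extensions and negative shifts is definable.}
\medskip

In section \ref{parametrization} we deduce that all cosuspended TTF triples are parametrized by idempotent ideals of $\cd^c$ and have Grothendieck hearts (Theorem \ref{ideals}). As an application, an abelian category with homotopy injective resolutions which is derived equivalent to a ring must be a Grothendieck category (Corollary \ref{abelian}). In section \ref{cosilting} we prove (Theorem \ref{setgenerated}):

\medskip
\noindent\emph{A cosilting object is pure-injective if and only if its t-structure is generated by a set.}
\medskip

Corollary \ref{automatic} gives three situations in which this always happens. One of them contains the results of \cite{Bazzoni, Stovicek, MarksVitoria} just mentioned. We do not decide whether, when Vop\v{e}nka's principle fails, a cosilting t-structure can fail to be generated by a set.

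\section{Notation and preliminary results}\label{prelim}

Classes of objects are closed under isomorphisms. For a class $\cg$ of objects of $\cd$, we write $\cg^{\bot}$ for the class of objects $M$ with $\cd(G,M)=0$ for all $G\in\cg$, and dually for ${}^{\bot}\cg$. No shifts are involved. The \emph{fibre} of a morphism is its cone shifted by $-1$. Statements are cited by the number of their subsection.

\subsection{Enhancements and sizes}\label{sizes}

Throughout, $\cd$ is the homotopy category of a compactly generated stable $\infty$-category \cite{LurieHTT, LurieHA}. This covers the category of spectra and the derived categories of small dg categories. By B.~Keller's theorem \cite{Keller1994}, it therefore covers all compactly generated algebraic triangulated categories. Diagrams, limits and colimits are always taken in the $\infty$-category.

We use the following standard facts. Every object is a directed colimit of compact objects. The colimit of a sequence $X_0\ra X_1\ra\dots$ is its \emph{Milnor colimit}, the cone of $\id-\sigma$ on $\coprod X_n$, where $\sigma$ is given by the transition morphisms. Dually, the limit of a tower is the fibre of $\id-\sigma$ on the product of its terms. For a regular cardinal $\nu$, an object $X$ is \emph{$\nu$-compact} if $\cd(X,?)$ preserves $\nu$-directed colimits. Such objects form a set up to isomorphism, and every object is a $\nu$-directed colimit of them.

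We replace $\cd^c$ by an equivalent small subcategory closed under shifts, and fix an infinite cardinal $\lambda_0$ bounding the number of its morphisms. Let
\[h:\cd\ra\Mod\cd^c,\qquad hX=\cd(?,X)|_{\cd^c},\]
be the restricted Yoneda functor. It preserves products, coproducts and directed colimits, and reflects zero objects. The \emph{size} $|X|$ of $X$ is the cardinality of the disjoint union of the groups $\cd(c,X)$, $c\in\cd^c$.

\begin{lemma}
Let $\lambda\geq\lambda_0$ and $|P|\leq\lambda$. Then $P$ is $\lambda^+$-compact, and $\cd(P,W)$ has at most $2^\lambda$ elements whenever $|W|\leq\lambda$.
\end{lemma}
\begin{proof}
Put $F_0=P$. Given $F_n$ of size at most $\lambda$, choose a coproduct $C_n$ of at most $\lambda$ compact objects and a morphism $C_n\ra F_n$ which is surjective under $h$. Its cone $F_{n+1}$ again has size at most $\lambda$. Each $hF_n\ra hF_{n+1}$ is zero, so $\colim F_n=0$. Hence $P$ is the colimit of the fibres $P_n$ of $P\ra F_n$. We have $P_0=0$, and the cone of $P_n\ra P_{n+1}$ is $C_n$. So $P$ is $\lambda^+$-compact. By induction each $\cd(P_n[j],W)$ has at most $2^\lambda$ elements, and the Milnor triangle gives the same bound for $\cd(P,W)$.
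\end{proof}

\subsection{Purity and definable classes}\label{purity}

A morphism $f:X\ra Y$ is a \emph{pure monomorphism} if $hf$ is injective. We then call $X$ a \emph{pure subobject} of $Y$. An object $E$ is \emph{pure-injective} if $hE$ is injective. We recall three facts from \cite[section 1]{Krause2000}:
\begin{enumerate}[a)]
\item If $E$ is pure-injective, then $h$ maps $\cd(X,E)$ bijectively onto the group of morphisms $hX\ra hE$, for every $X$.
\item Every object is a pure subobject of a pure-injective object.
\item $E$ is pure-injective if and only if, for every set $I$, the summation morphism $E^{(I)}\ra E$ factors through $E^{(I)}\ra E^I$.
\end{enumerate}

For a class $\cy$ of objects, let $\ci_{\cy}$ be the ideal of morphisms $f$ of $\cd^c$ with $\cd(f,Y)=0$ for all $Y\in\cy$. Ideals of this form are called \emph{closed}. For an ideal $\ci$, let $\ci^{\bot}$ be the class of objects $Y$ with $\cd(f,Y)=0$ for all $f\in\ci$. Classes of this form are called \emph{definable}. The smallest definable class containing $\cy$ is $\overline{\cy}:=(\ci_{\cy})^{\bot}$.

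Membership in $\ci^{\bot}$ can be read from $hY$. So a definable class is closed under products, coproducts, directed colimits, pure subobjects and cones of pure monomorphisms.

\subsection{Reduced products}\label{reduced}

Let $(V_i)_{i\in I}$ be a family indexed by a directed poset. Its \emph{reduced product} is the colimit along the projections
\[\Red_{I}(V_i):=\colim_{i\in I}\prod_{j\geq i}V_j.\]
The diagram $i\mapsto\prod_{j\geq i}V_j$ is the right Kan extension of the family from the set $I$ to the poset $I$. Therefore, given a diagram $(X_i)_{i\in I}$ with colimit $X$, arbitrary morphisms $u_i:X_i\ra V_i$ induce a morphism
\[u:X\ra\Red_I(V_i).\]
Let $x:c\ra X$, with $c$ compact, be represented by $x_i:c\ra X_i$, and write $x_j:c\ra X_j$ for the resulting morphisms, $j\geq i$. Then $ux=0$ if and only if $u_jx_j=0$ for all sufficiently large $j$. In particular, $u$ is a pure monomorphism if every $u_i$ is one.

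\begin{lemma}
Let $\cy$ be a class closed under products.
\begin{enumerate}[1)]
\item For each $c'\in\cd^c$ there is a morphism $t:c'\ra V$, with $V\in\cy$, such that every $g:c\ra c'$ in $\cd^c$ with $tg=0$ lies in $\ci_{\cy}$.
\item For each $X\in\cd$ there is a morphism $u$ from $X$ to a reduced product of objects of $\cy$ with the following property. If $c$ is compact and $x:c\ra X$ satisfies $ux=0$, then $x=x'g$ for some $g\in\ci_{\cy}$. In particular, $u$ is a pure monomorphism when $X\in\overline{\cy}$.
\item If $\cy$ is also closed under directed colimits and pure subobjects, then it is definable.
\end{enumerate}
\end{lemma}
\begin{proof}
1) For each $g:c\ra c'$ outside $\ci_{\cy}$, choose a morphism from $c'$ to an object of $\cy$ which does not annihilate $g$. Let $t$ have these components.

2) Write $X$ as a directed colimit of compact objects $c_i$, and choose $u_i:c_i\ra V_i$ as in 1). If $ux=0$, then $x_j\in\ci_{\cy}$ for some $j$.

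3) This follows from 2). It is also contained in \cite{Laking}.
\end{proof}

\subsection{TTF triples and precovers}\label{triples}

A \emph{torsion pair} $(\cx,\cy)$ consists of classes $\cx={}^{\bot}\cy$ and $\cy=\cx^{\bot}$ such that every object is an extension of an object of $\cy$ by one of $\cx$. It is \emph{generated by a set} $\cg$ if $\cy=\cg^{\bot}$. We call it a \emph{t-structure} if $\cy[-1]\subseteq\cy$. In that case we normalize the truncations by $\cy=\cd^{\geq0}$ and $\cx=\cd^{\leq-1}$, and write $H^n$ for the cohomology functors with values in the heart $\cx[-1]\cap\cy$. A TTF triple $(\cx,\cy,\cz)$ is \emph{cosuspended} if $\cy[-1]\subseteq\cy$.

A class $\cy$ is \emph{precovering} if every object $E$ receives a morphism from an object of $\cy$, called a \emph{precover}, through which all such morphisms factor. The left half of a torsion pair is precovering.

We also need a weaker condition. Say that $w:E\ra W$ \emph{kills} $\cy$ if $wg=0$ for every $g:Y\ra E$ with $Y\in\cy$. We call $\cy$ \emph{separating} if a morphism $f:X\ra E$ factors through an object of $\cy$ whenever $wf=0$ for all $w$ which kill $\cy$. A precovering class is separating: take for $w$ the morphism from $E$ to the cone of a precover.

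\section{Precovering classes closed under products}\label{precovering}

\subsection{Counting along a tree}\label{counting}

\begin{proposition}
Let $\kappa$ be an infinite regular cardinal and let $Q=\Red_{\kappa}(V_\alpha)$ be the reduced product of a family $(V_\alpha)_{\alpha<\kappa}$. Consider morphisms
\[Q\xrightarrow{\ f\ }E\xrightarrow{\ w\ }W\]
with $E$ pure-injective. If $w$ kills the class of products of copies of the $V_\alpha$, then $wf=0$.
\end{proposition}
\begin{proof}
Choose a strong limit cardinal $\lambda$ of cofinality $\kappa$ which is larger than $\kappa$, $\lambda_0$, $|W|$ and all the $|V_\alpha|$. Then $\lambda^{<\kappa}=\lambda$ and $\lambda^{\kappa}=2^\lambda$.

\emph{First step: a product with a small subobject.} Let $T$ be the set of all functions $t:\alpha+1\ra\lambda$ with $\alpha<\kappa$, and put $V_t=V_\alpha$ for such a $t$. Let $\cn$ be the set of those subsets of $T$ which consist of the non-empty restrictions of finitely many elements of $T$. It is directed by inclusion and has cardinality $\lambda$. Each of its members has cardinality less than $\kappa$. Define
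\[\Pi=\prod_{t\in T}V_t,\qquad Y=\colim_{S\in\cn}\prod_{t\in T\setminus S}V_t,\]
and complete the canonical morphism $\pi$ to a triangle
\[P\ra\Pi\xrightarrow{\ \pi\ }Y\ra P[1].\]
Since $h\pi$ is surjective, $hP$ is its kernel. This consists of the families supported in some $S\in\cn$. So $|P|\leq\lambda\cdot\lambda^{<\kappa}=\lambda$, and Lemma \ref{sizes} gives
\[|\cd(P[1],W)|\leq2^\lambda.\tag{$*$}\]

\emph{Second step: many independent copies of $Q$.} Let $B$ be the set of functions $\kappa\ra\lambda$, so that $|B|=2^\lambda$. For $b\in B$, let $T_b\subseteq T$ be the set of restrictions of $b$ to the ordinals $\alpha+1$. It is a chain of type $\kappa$.

The diagram defining $Y$ is the product of two diagrams, one formed with the factors in $T_b$ and one with the remaining factors. As $S$ runs through $\cn$, the sets $S\cap T_b$ run through a cofinal family of proper initial segments of $T_b$. So the first diagram has colimit $Q$. We obtain a split monomorphism $\iota_b:Q\ra Y$ such that $h\iota_b$ is extension by zero.

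The morphism
\[(h\iota_b)_{b\in B}:\coprod_{b\in B}hQ\ra hY\]
is injective. Indeed, let $b_1,\dots,b_r$ be distinct, and let $x_i$ be an element of $h\Pi$ supported in $T_{b_i}$. Some $S\in\cn$ contains all the intersections $T_{b_i}\cap T_{b_j}$ with $i\neq j$. If $\sum x_i$ is supported in $S'\in\cn$, then each $x_i$ is supported in $S\cup S'$, and so it represents zero.

\emph{Third step: the count.} Let $A$ be any subset of $B$. By injectivity of $hE$ and fact a) of subsection \ref{purity}, there is a morphism $f_A:Y\ra E$ with
\[f_A\iota_b=f\quad\text{for }b\in A,\qquad f_A\iota_b=0\quad\text{for }b\notin A.\]
The hypothesis on $w$ gives $wf_A\pi=0$, so $wf_A$ factors through $Y\ra P[1]$. By $(*)$, there are at most $2^\lambda$ different morphisms $wf_A$. But $B$ has $2^{2^\lambda}$ subsets. So $wf_A=wf_{A'}$ for some $A\neq A'$, and we may assume that there is an element $b\in A\setminus A'$. Then $wf=wf_A\iota_b=wf_{A'}\iota_b=0$.
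\end{proof}

\subsection{Definability}\label{definability}

\begin{theorem}
Let $\cy$ be a separating class closed under products, for instance a precovering class closed under products.
\begin{enumerate}[1)]
\item The definable closure $\overline{\cy}$ consists precisely of the pure subobjects of objects of $\cy$.
\item If $\cy$ is closed under extensions and $\cy[-1]\subseteq\cy$, then $\cy$ is definable.
\end{enumerate}
\end{theorem}
\begin{proof}
1) Let $\cs$ be the class of pure subobjects of objects of $\cy$. It is closed under pure subobjects and contained in $\overline{\cy}$.

\emph{First step: if $\kappa$ is infinite regular and all $V_\alpha$ lie in $\cy$, then $Q=\Red_\kappa(V_\alpha)$ lies in $\cs$.} Choose a pure monomorphism $f:Q\ra E$ with $E$ pure-injective. By Proposition \ref{counting}, $wf=0$ for every $w$ which kills $\cy$. So $f$ factors as $Q\ra V\ra E$ with $V\in\cy$. The morphism $Q\ra V$ is then a pure monomorphism.

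\emph{Second step: $\cs$ is closed under directed colimits.} We use induction on the cardinality of the index poset $I$, the finite case being trivial. An infinite $I$ is the union of an increasing chain $(I_\alpha)_{\alpha<\kappa}$ of directed subsets of smaller cardinality, where $\kappa$ is the cofinality of $|I|$. So the colimit $X$ over $I$ is the colimit of the chain of colimits $X_\alpha$ over the $I_\alpha$. By induction there are pure monomorphisms $X_\alpha\ra V_\alpha$ with $V_\alpha\in\cy$. By subsection \ref{reduced}, they induce a pure monomorphism $X\ra\Red_\kappa(V_\alpha)$. The first step now shows that $X\in\cs$.

\emph{Third step: $\overline{\cy}\subseteq\cs$.} Any reduced product of objects of $\cy$ is a directed colimit of objects of $\cy$, so it lies in $\cs$. By Lemma \ref{reduced}, every object of $\overline{\cy}$ is a pure subobject of such a reduced product.

2) Let $X=X_0\in\overline{\cy}$. The class $\overline{\cy}$ is closed under cones of pure monomorphisms. So by 1) we can choose inductively triangles
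\[X_{n+1}[-1]\xrightarrow{\ \varphi_n\ }X_n\ra V_n\ra X_{n+1}\]
with $V_n\in\cy$, $X_{n+1}\in\overline{\cy}$ and $h\varphi_n=0$. The shifts of the $\varphi_n$ form a tower
\[\dots\ra X_2[-2]\ra X_1[-1]\ra X.\]
Its limit is zero, because $h$ takes the corresponding morphism $\id-\sigma$ to the identity. Hence $X$ is the limit of the cones $Z_n$ of $X_n[-n]\ra X$.

We have $Z_0=0$ and triangles $V_n[-n]\ra Z_{n+1}\ra Z_n\ra V_n[1-n]$. So every $Z_n$ lies in $\cy$. Their limit is an extension of $\prod Z_n$ by $(\prod Z_n)[-1]$, and therefore $X\in\cy$.
\end{proof}

\section{Parametrization of cosuspended TTF triples}\label{parametrization}

The passage from definable coaisles to torsion pairs and ideals is known \cite{LakingVitoria, SaorinStovicek}. We include short proofs, so that the parametrization is complete.

\subsection{From definable classes to torsion pairs}\label{torsion}

\begin{lemma}
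If $\cy$ is definable and closed under extensions, then $(\cy,\cy^{\bot})$ is a torsion pair.
\end{lemma}
\begin{proof}
Let $\cy_0$ be a set of representatives of the objects of $\cy$ of size at most $\lambda_0$. They are $\lambda_0^+$-compact by Lemma \ref{sizes}.

\emph{First step: every non-zero $F\in\cy$ has a non-zero pure subobject in $\cy_0$.} Start with a non-zero morphism $S_0\ra F$ from a compact object. Given $S_n\ra F$, choose a morphism to $S_n$ from a coproduct of at most $\lambda_0$ compact objects whose image under $h$ is the kernel of $hS_n\ra hF$. Let $S_{n+1}$ be its cone, and extend $S_n\ra F$ to $S_{n+1}$. Then $\colim S_n\ra F$ is a non-zero pure monomorphism whose source has size at most $\lambda_0$.

\emph{Second step: $\cy_0^{\bot}=\cy^{\bot}$.} Let $g:F_0\ra Z$ with $F_0\in\cy$ and $Z\in\cy_0^{\bot}$. We build a chain $(F_\alpha)$ of objects of $\cy$ over $Z$, taking colimits at limit ordinals. If $F_\alpha\neq0$, let $F_{\alpha+1}$ be the cone of a non-zero pure monomorphism $S\ra F_\alpha$ with $S\in\cy_0$. The morphism to $Z$ extends because $\cd(S,Z)=0$. The $hF_\alpha$ are quotients of $hF_0$ with strictly increasing kernels. So some $F_\alpha$ is zero, and $g=0$.

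\emph{Third step: the decomposition.} Given $X=Z_0$, let $Z_{\alpha+1}$ be the cone of the canonical morphism $\coprod S\ra Z_\alpha$, where the coproduct runs over all morphisms $S\ra Z_\alpha$ with $S\in\cy_0$. Take colimits at limit ordinals. Then $Z_{\lambda_0^+}$ lies in $\cy_0^{\bot}=\cy^{\bot}$. By induction, the fibre of each $X\ra Z_\alpha$ lies in $\cy$. Finally, $\cy$ is closed under direct summands, so $\cy={}^{\bot}(\cy^{\bot})$.
\end{proof}

\subsection{The parametrization}\label{ideals}

\begin{theorem}
The maps $(\cx,\cy,\cz)\mapsto\cy\mapsto\ci_{\cy}$ are bijections between:
\begin{enumerate}[1)]
\item Cosuspended TTF triples on $\cd$.
\item Precovering classes closed under products, extensions and negative shifts.
\item Closed idempotent ideals $\ci$ of $\cd^c$ with $\ci[1]\subseteq\ci$.
\end{enumerate}
The triple corresponding to $\ci$ has central class $\ci^{\bot}$. Its t-structure is generated by a set of Milnor colimits of sequences of morphisms of $\ci$, and its heart is a Grothendieck category.
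\end{theorem}
\begin{proof}
A triple as in 1) is determined by its central class, and this class is as in 2).

\emph{First step: from 2) to 3).} Let $\cy$ be as in 2) and put $\ci=\ci_{\cy}$. By Theorem \ref{definability} we have $\cy=\ci^{\bot}$. The inclusion $\ci[1]\subseteq\ci$ follows from $\cy[-1]\subseteq\cy$. It remains to show that any $f:c\ra c'$ in $\ci$ lies in $\ci^2$.

Choose $t:c'\ra V$ as in part 1) of Lemma \ref{reduced}, with fibre $p:X\ra c'$. Choose $u:X\ra Q$ as in part 2) of that lemma, with fibre $q:X'\ra X$. Here $Q\in\cy$, since $\cy$ is definable. The cone of $pq$ is an extension of $V$ by $Q$, so it lies in $\cy$. Hence $f$ factors through $pq$, and we can write $f=px$ with $ux=0$. By the choice of $u$, we have $x=x'g$ with $g\in\ci$. Since $tpx'=0$, also $px'\in\ci$. Thus $f=(px')g$ lies in $\ci^2$.

\emph{Second step: from 3) to 1).} We follow \cite[section 6]{NicolasSaorin}. Let $\ci$ be as in 3), and let $\cp$ be the set of Milnor colimits of sequences of morphisms of $\ci$. We claim that $\cp^{\bot}=\ci^{\bot}$.

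If $Y\in\ci^{\bot}$ and $\sigma$ comes from such a sequence, then $\cd(\sigma,Y)$ and $\cd(\sigma[1],Y)$ vanish. The Milnor triangle then gives $Y\in\cp^{\bot}$. Conversely, let $f_0\in\ci$. By idempotency we can write $f_n=f_{n+1}g_n$ with $f_{n+1},g_n\in\ci$, for all $n\geq0$. So $f_0$ factors through the Milnor colimit of the $g_n$. This proves the claim.

In particular, $\cy:=\ci^{\bot}$ is closed under extensions. Since $\cp[1]\subseteq\cp$ up to isomorphism, $\cy$ is the coaisle of the t-structure generated by $\cp$ \cite[Proposition 1.4.4.11]{LurieHA}. By Lemma \ref{torsion}, $({}^{\bot}\cy,\cy,\cy^{\bot})$ is a TTF triple. Its ideal is $\ci$, because $\ci$ is closed.

The maps are therefore bijective. Finally, a t-structure generated by a set whose coaisle is closed under directed colimits has a Grothendieck heart \cite[Remark 1.3.5.23]{LurieHA}.
\end{proof}

\begin{remark}
The ideals with $\ci[1]=\ci$ give the recollements, as in \cite{NicolasSaorin}. The theorem also shows that the co-t-structures $(\cy,\cz)$ with $\cy$ closed under products form a set, and that each of them is adjacent to a t-structure with Grothendieck heart.
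\end{remark}

\subsection{Abelian categories derived equivalent to a ring}\label{abelian}

\begin{corollary}
Let $\ch$ be an abelian category in which every complex is quasi-isomorphic to a homotopy injective complex. If the unbounded derived category of $\ch$ is triangle equivalent to the derived category of a ring, or of a small dg category, then $\ch$ is a Grothendieck category.
\end{corollary}
\begin{proof}
Let $\cy$ be the coaisle of the standard t-structure, whose heart is $\ch$. Each object of $\cy$ is represented by a complex concentrated in non-negative degrees. A morphism from such a complex to a homotopy injective complex $I$ is represented by a chain map, and this factors through the subcomplex $I^0\ra I^1\ra\dots$ of $I$. So $\cy$ is precovering, and Theorem \ref{ideals} applies.
\end{proof}

\section{Cosilting objects}\label{cosilting}

Following \cite{PsaroudakisVitoria}, an object $C$ of $\cd$ is \emph{cosilting} if the classes
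\[\cx={}^{\bot}\{C[n]\}_{n\leq0},\qquad\cy={}^{\bot}\{C[n]\}_{n>0}\]
form a t-structure. We fix such an object for the whole section. Since $\cy=\cx^{\bot}$, the class $\cy$ contains $C$ and is closed under products. It is not known beforehand that $\cy$ is precovering.

\subsection{Ghosts and bounded objects}\label{ghosts}

A morphism $g$ is a \emph{ghost} if $\cd(g,C[n])=0$ for all $n>0$.

\begin{lemma}
\begin{enumerate}[1)]
\item A morphism $g$ is a ghost if and only if $H^{-n}g=0$ for all $n>0$.
\item If $m\geq0$ and $M\in\cy[m]$, there is a triangle $Y\ra M\ra Z\ra Y[1]$ with $Y\in\cy$ and $Z\in\cy^{\bot}$. For $m=1$ one can take for $Z$ a product of copies of $C[1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) The functor $\cd(?,C)$ vanishes on $\cd^{\leq-1}$ and on $\cd^{\geq1}$. Hence there is a natural isomorphism $\cd(X,C[n])\cong\cd(H^{-n}X,C)$, and the restriction of $\cd(?,C)$ to the heart is exact. An object of the heart killed by this restriction lies in $\cx\cap\cy=0$. So the restriction is faithful.

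2) Let $m\geq1$ and $J=\cd(M,C[m])$, and let $M'$ be the fibre of the canonical morphism $M\ra C[m]^J$. For $n\geq m$ we have an exact sequence
\[\cd(C[m]^J,C[n])\ra\cd(M,C[n])\ra\cd(M',C[n])\ra\cd(C^J,C[n-m+1]).\]
The last group is zero because $C^J\in\cy$. The first map is surjective for $n=m$, and its target is zero for $n>m$. So $M'\in\cy[m-1]$. We conclude by induction, since $\cy^{\bot}$ contains $C[m]^J$ and is closed under extensions.
\end{proof}

\subsection{Cosilting t-structures generated by a set}\label{setgenerated}

\begin{proposition}
If $(\cx,\cy)$ is generated by a set, then $\cy$ is separating.
\end{proposition}
\begin{proof}
Let $f:X\ra E$ be such that $wf=0$ for all $w$ which kill $\cy$. We must factor $f$ through an object of $\cy$.

\emph{First step: a tower of ghosts.} Define a tower $(E_\alpha)$ indexed by all ordinals, with $E_0=E$ and with limits at limit ordinals. Let $q_\alpha:E_{\alpha+1}\ra E_\alpha$ be the fibre of the canonical morphism $E_\alpha\ra\prod C[n]$, where the product runs over all morphisms $E_\alpha\ra C[n]$ with $n>0$. Each $q_\alpha$ is a ghost. Write $p_\alpha:E_\alpha\ra E$ for the structure morphism.

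A morphism $Y\ra E$ with $Y\in\cy$ admits a compatible family of lifts to the $E_\alpha$, by transfinite induction. So the morphism from $E$ to the cone of $p_\alpha$ kills $\cy$. Hence $f$ factors through every $p_\alpha$.

\emph{Second step: small ghosts.} Choose a regular cardinal $\mu$ such that the generators of the t-structure are $\mu$-compact. Then both $\cx$ and $\cy$ are closed under $\mu$-directed colimits. So the truncation functors and $H^0$, viewed as endofunctors of the enhancement, preserve these colimits. An accessible functor between presentable $\infty$-categories preserves $\nu$-compact objects for arbitrarily large regular $\nu$ \cite[section 5.4]{LurieHTT}. Fix an uncountable regular $\nu\geq\mu$ such that $X$ is $\nu$-compact and $H^0$ preserves $\nu$-compact objects.

We claim that every ghost $g:X'\ra M$ with $X'$ $\nu$-compact factors through a ghost $X'\ra X''$ with $X''$ $\nu$-compact. Write $M$ as a $\nu$-directed colimit of $\nu$-compact objects $M_i$. Then $g$ is represented by morphisms $g_i:X'\ra M_i$ for large $i$. For each $n>0$, the object $H^{-n}X'$ is $\nu$-compact and $H^{-n}g=0$, so $H^{-n}g_i=0$ for large $i$. As $\nu$ is uncountable, one index $i$ works for all $n$. The claim follows from Lemma \ref{ghosts}.

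\emph{Third step: an infinite chain of ghosts.} Fix a set of representatives of the $\nu$-compact objects which contains $X$. Let $\Sigma_\alpha$ be the set of morphisms from these objects to $E$ which factor through $p_\alpha$. The $\Sigma_\alpha$ form a decreasing chain of sets, so $\Sigma_\rho=\Sigma_{\rho+1}$ for some $\rho$. Put $X_0=X$ and $f_0=f\in\Sigma_\rho$.

Given $f_i:X_i\ra E$ in $\Sigma_\rho$, write $f_i=p_\rho q_\rho r$. The morphism $q_\rho r$ is a ghost. By the second step it equals $r'g_i$, where $g_i:X_i\ra X_{i+1}$ is a ghost and $X_{i+1}$ is one of our representatives. Then $f_{i+1}:=p_\rho r'$ lies in $\Sigma_\rho$, and $f_i=f_{i+1}g_i$.

Let $M$ be the Milnor colimit of the $g_i$. Then $f$ factors as $X\ra M\ra E$, where $X\ra M$ is a ghost. Since $\cd(\sigma,C[n])=0$ for $n\geq1$, the Milnor triangle gives $\cd(M,C[n])=0$ for $n\geq2$. That is, $M\in\cy[1]$. By Lemma \ref{ghosts}, there is a morphism $M\ra C[1]^J$ whose fibre $Y$ lies in $\cy$. The ghost $X\ra M$ lifts to $Y$, and so $f$ factors through $Y$.
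\end{proof}

\begin{theorem}
For a cosilting object $C$, the following assertions are equivalent:
\begin{enumerate}[1)]
\item $C$ is pure-injective.
\item $\cy$ is definable.
\item $(\cx,\cy,\cy^{\bot})$ is a TTF triple.
\item $(\cx,\cy)$ is generated by a set.
\end{enumerate}
In this case the heart is a Grothendieck category.
\end{theorem}
\begin{proof}
$1)\Rightarrow2)$ An object $Y$ lies in $\cy$ if and only if there is no non-zero morphism from $hY$ to any of the injective objects $hC[n]$, $n>0$. So $\cy$ is closed under directed colimits and pure subobjects, and Lemma \ref{reduced} applies.

$2)\Rightarrow3)$ is Lemma \ref{torsion}.

$3)\Rightarrow4)$ and the last assertion follow from Theorem \ref{ideals}.

$4)\Rightarrow2)$ follows from the above proposition and Theorem \ref{definability}.

$2)\Rightarrow1)$ The cone $Q$ of the pure monomorphism $C^{(I)}\ra C^I$ lies in $\cy$, so $\cd(Q,C[1])=0$. Hence the summation morphism extends to $C^I$.
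\end{proof}

\subsection{When pure-injectivity is automatic}\label{automatic}

The t-structure is \emph{left complete} if every object $X$ is the limit of its truncations $\tau^{\geq-n}X$.

\begin{corollary}
The cosilting object $C$ is pure-injective in each of the following cases:
\begin{enumerate}[1)]
\item Vop\v{e}nka's principle holds.
\item The t-structure $(\cx,\cy)$ is left complete.
\item $\cd^c$ is equivalent to a category with countably many morphisms. This holds for spectra and for the derived category of a countable ring.
\end{enumerate}
\end{corollary}
\begin{proof}
1) The category $\cd$ is the homotopy category of a stable combinatorial model category \cite[section A.3.7]{LurieHTT}. C.~Casacuberta, J.~J.~Guti\'errez and J.~Rosick\'y \cite{CGR} proved the following under Vop\v{e}nka's principle: in such a category, every class closed under coproducts, cones and extensions is the smallest such class containing some object. Applied to $\cx$, this gives assertion 4) of Theorem \ref{setgenerated}.

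2) We check assertion 3) of that theorem. Given $X$, put $X_n=\tau^{\geq-n}X$. We build a tower of triangles $Y_n\ra X_n\ra Z_n$ with $Y_n\in\cy$ and $Z_n\in\cy^{\bot}$, starting with $Y_0=X_0$.

The pullback $B_n$ of $Y_n\ra X_n\leftarrow X_{n+1}$ lies in $\cy[n+1]$. By Lemma \ref{ghosts} there is a triangle $Y_{n+1}\ra B_n\ra Z'_n$ with $Y_{n+1}\in\cy$ and $Z'_n\in\cy^{\bot}$. The cone $Z_{n+1}$ of $Y_{n+1}\ra X_{n+1}$ then fits into a triangle $Z'_n\ra Z_{n+1}\ra Z_n$, so it lies in $\cy^{\bot}$.

Taking limits gives a triangle $Y\ra X\ra Z$ with $Y\in\cy$. For $V\in\cy$, the groups $\cd(V,Z_n)$ vanish and the maps $\cd(V,Z_{n+1}[-1])\ra\cd(V,Z_n[-1])$ are surjective. Hence $\cd(V,Z)=0$.

3) Let $Q=\Red_\omega(C)$, which is the cone of $C^{(\omega)}\ra C^\omega$. We first recall why $Q$ is pure-injective. The corresponding fact for modules is classical and was used in \cite{BGS}. By Baer's criterion, it suffices to extend a morphism $\varphi:A\ra hQ$ defined on a subfunctor $A$ of a representable functor $hc$.

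By countability, $A$ is the union of a chain of finitely generated subfunctors $A_n$. These are finitely presented, since $\cd^c$ has weak kernels. So $\varphi|_{A_n}$ lifts to a family $(\varphi_{n,i})_{i<\omega}$ of morphisms $A_n\ra hC$. Let $n(i)$ be the largest $n\leq i$ such that $\varphi_{n,i}$ extends $\varphi_{m,i}$ for all $m\leq n$. Then $n(i)$ tends to infinity. As $hC$ is cohomological, each $\varphi_{n(i),i}$ extends to $hc$. Together these extensions induce an extension of $\varphi$.

Now apply Proposition \ref{counting} with $E=Q$ and $f=\id$. Every morphism $Q\ra C[1]$ kills the products of copies of $C$, so $\cd(Q,C[1])=0$. Thus the summation morphism extends to $s:C^\omega\ra C$. Let $\pi_n:C^\omega\ra C$ be the projections, let $d:C^\omega\ra C^\omega$ have components $\pi_{n+1}-\pi_n$, and put $r=\pi_0+sd$. Then $r$ vanishes on $C^{(\omega)}$, so it factors through $Q$. Moreover, $r$ is a retraction of the diagonal $C\ra C^\omega$. Hence $C$ is a direct summand of the pure-injective object $Q$.
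\end{proof}

\begin{remark}
Let $C$ be a cosilting object in the derived category of a ring, and assume that it is a bounded complex of injective modules. Then there is an integer $N$ such that $\cy$ contains all complexes with cohomology in degrees at least $N$. So the objects of $\cx[n]$ have cohomology in degrees less than $N-n$, and the t-structure is left complete. Case 2) therefore contains the pure-injectivity theorems of \cite{Bazzoni, Stovicek, MarksVitoria}.
\end{remark}

\end{document}
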